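\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ob}{\overline{O}}
\newcommand{\wh}{\widehat}
\newcommand{\Aut}{\operatorname{Aut}}
\title{Bannai--Ito algebras for simple Lie algebras\\ and octonionic reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule
\begin{abstract}
\noindent
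The Bannai--Ito algebra deforms the commutation relations of $\so_3$ by elements of a finite group. The deformations of this kind are classified for every simple Lie algebra of rank at least two and every finite group of automorphisms. Besides the algebras of Dunkl type attached to real, complex and quaternionic reflections, exactly four exceptional families exist, for $\fsl_3$, $\fsl_4$, $G_2$ and $\so_8$. The last two are governed by the octonions. There is no such deformation of $F_4$, $E_6$, $E_7$ or $E_8$. The commutation relations and the Casimir identity of the algebra attached to the integral octonions and triality are computed.
\smallskip

\noindent \textbf{AMS classification numbers:} 16S80, 17B08, 17B25, 81R12
\end{abstract}
\hrule

\section{Introduction}
The aim of this paper is to determine which simple Lie algebras can be deformed in the way the Bannai--Ito algebra deforms $\so_3$, and to find all such deformations.

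The Bannai--Ito algebra \cite{TVZ} has three generators subject to
\begin{align}\label{BI}
K_1K_2+K_2K_1=K_3+\omega_3\qquad\text{and cyclic permutations}.
\end{align}
De Bie, Genest and Vinet \cite{DGV1} obtained it from the symmetries of the $\mathbb{Z}_2^3$ Dirac--Dunkl operator on $S^2$. In their model it first appears in an equivalent form. If $\sigma_k$ are the Pauli matrices and $J_k=K_k\otimes\sigma_k$, then
\begin{align}\label{BI2}
[J_1,J_2]=i(J_3+\omega_3\sigma_3)\qquad\text{and cyclic permutations}.
\end{align}
These are the relations of $\so_3$, corrected by elements of a group that acts on $\so_3$ through the Klein four-group. The paper \cite{DGV1} closes with the problem of extending this deformation to arbitrary rank.

The extensions found so far come from Dunkl operators \cite{Du} and their generalizations. The symmetries of the Dirac--Dunkl operator in $n$ dimensions were studied in \cite{DGV2,DOV,CDO}. Their scalar counterparts form the Dunkl angular momentum algebra, whose relations and Poincar\'e--Birkhoff--Witt (PBW) property were established by Feigin and Hakobyan \cite{FH}. It deforms a quotient of $U(\so_n)$ by a real reflection group. Complex reflection groups do the same for $\fsl_n$ \cite{FH,BFH}, and the symplectic reflection algebras of Etingof and Ginzburg \cite{EG} do it for $\fsp_{2n}$. These constructions do not tell whether there are others, and they say nothing about the exceptional Lie algebras.

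Several results in deformation theory lie close to this question. PBW deformations of a polynomial ring extended by a finite group are studied in \cite{HOT,SW}. Braverman and Joseph \cite{BJ} constructed the Joseph ideal by deforming the ring $A$ of functions on the minimal nilpotent orbit, and we follow them in working with this ring. Losev's classification \cite{Lo} gives the quantizations of the invariant ring $A^\Gamma$ of a finite group, but this ring does not contain the generators of the Lie algebra. That fixed loci of codimension two should carry deformations of the whole crossed product is the idea of \cite{EG,GK,DE}; Dolgushev and Etingof \cite{DE} conjectured it for smooth affine symplectic varieties.

In this paper, the shape of \eqref{BI2} and a PBW property will be taken as a definition, and no realization will be assumed. The Jacobi identity will be seen to force the deformation to come from reflections of the minimal orbit. These reflections will be listed. It will then be proved that they can be superposed with arbitrary invariant coefficients, even when they are not reflections of a common vector space. This yields four exceptional families which, to our knowledge, are new. They include a deformation of $G_2$ by the simple group $U_3(3)$ and a deformation of $\so_8$ by three copies of the Weyl group of $E_8$ permuted by triality. The classification is stated in Theorem \ref{Main}.

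The plan is the following.
\begin{itemize}
\item Section 2: Definition, reflections of the minimal orbit, classification theorem
\item Section 3: Jacobi identity, multiplicity functions
\item Section 4: Algebras of Dunkl type
\item Section 5: Existence and uniqueness on the minimal orbit
\item Section 6: Larger cones
\item Section 7: Exceptional algebras, integral octonions
\end{itemize}

\section{Bannai--Ito algebras for a simple Lie algebra}
In this section, the algebras to be classified are defined, the reflections of the minimal orbit are determined and the main theorem is stated.

\subsection{Definition}
Let $\g$ be a complex simple Lie algebra with adjoint group $G$. By means of an invariant form, $X\in\g$ is also regarded as the linear function $e\mapsto(e,X)$ on $\g$. Let $\Gamma\subset\Aut\g$ be a finite group. Let $R$ be its group algebra, possibly twisted by a $2$-cocycle, with basis $u_\gamma$ and $u_1=1$. If $\Gamma$ acts on an algebra $S$, then $S\#\Gamma$ stands for $S\otimes R$ with $u_\gamma f=(\gamma f)u_\gamma$.

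Let $\cC\subset\g$ be a nonzero irreducible closed cone, stable under $G$ and $\Gamma$. Consider an algebra $B$ with a filtration $B_0\subset B_1\subset\cdots$ and a graded isomorphism
\begin{align}\label{PBW}
\operatorname{gr}B\cong\C[\cC]\#\Gamma,\qquad \deg\g=1,\quad\deg u_\gamma=0.
\end{align}
By averaging, one can lift $X\in\g$ linearly to $\wh X\in B_1$ so that $u_\gamma\wh Xu_\gamma^{-1}=\wh{\gamma X}$. Then
\begin{align}\label{Comm}
[\wh X,\wh Y]=\sum_{\gamma\in\Gamma}\Big(\wh{a_\gamma(X,Y)}+b_\gamma(X,Y)\Big)u_\gamma,\qquad a_\gamma(X,Y)\in\g,\quad b_\gamma(X,Y)\in\C.
\end{align}
Replacing $\wh X$ by $\wh X+\sum_\gamma\varphi_\gamma(X)u_\gamma$ adds to $a_\gamma(X,Y)$ the term
\begin{align}\label{Gauge}
(X-\gamma X)\,\varphi_\gamma(Y)-(Y-\gamma Y)\,\varphi_\gamma(X).
\end{align}
In particular, $a_1$ does not depend on the lift.
\begin{Definition}
$B$ is a \emph{Bannai--Ito algebra of type} $(\g,\Gamma)$ with cone $\cC$ if $a_1$ is the Lie bracket of $\g$. Isomorphisms are required to be compatible with \eqref{PBW}.
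\end{Definition}
The algebra \eqref{BI2} is the case $\cC=\g=\so_3$, with $R$ spanned by the identity and the Pauli matrices. The Dunkl angular momentum algebra is of this form, with $\cC$ the cone $\cC_2$ of skew-symmetric matrices of rank at most two, once the value of $-1$ is fixed if it belongs to the reflection group. From now on $\g$ has rank at least two.

\subsection{Reflections of the minimal orbit}
Let $O$ be the orbit of the long root vectors, $\Ob=O\cup\{0\}$, $A=\C[\Ob]$ and $d=\dim O$. The projectivization $P$ of $O$ is the only closed orbit in $\mathbb{P}(\g)$, so every cone $\cC$ contains $O$. The ring $A$ is Cohen--Macaulay, quadratic and Koszul \cite[\S\S3.4--3.5]{BKu}. The values of $d$ are \cite{CM}
\begin{align}\label{Dims}
A_r,\,C_r:\ 2r,\quad B_r:\ 4r-4,\quad D_r:\ 4r-6,\quad G_2,\,F_4,\,E_6,\,E_7,\,E_8:\ 6,\,16,\,22,\,34,\,58.
\end{align}
An $\fsl_2$-triple $(e,h,f)$ with $e\in O$ defines a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$, and $T_eO=\C h\oplus\g_1\oplus\C e$.

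Let $\gamma\neq1$ be an automorphism of finite order. Write $\g=\g^\gamma\oplus\g^\perp$ with $\g^\perp=(1-\gamma)\g$, and let $X^\perp$ be the component of $X$ in $\g^\perp$. The space $\g^\perp+[\g^\perp,\g^\perp]$ is an ideal, hence all of $\g$. It follows that $\dim\g^\perp\geqslant4$ and that no nonzero element centralizes $\g^\perp$. For $e\in\g^\gamma$, the fixed locus of $\gamma$ in the orbit $Ge$ is smooth at $e$. Its tangent space is $[\g^\gamma,e]$ and its normal space $[\g^\perp,e]$ is symplectic. Thus each component $F$ of $O^\gamma$ is a nilpotent orbit of $\g^\gamma$ with closure $F\cup\{0\}$. It is therefore the minimal orbit of a simple ideal of $\g^\gamma$.

If $F$ has codimension two, we call $\gamma$ a \emph{reflection} and $(\gamma,F)$ a \emph{mirror}.
\begin{Proposition}\label{Refl}
The reflections are the following.
\begin{itemize}
\item[\rm(R)] For $\so_n$, $n\geqslant5$: the orthogonal reflections of $\C^n$. For $n=8$, any of the three eight-dimensional representations may be used.
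\item[\rm(C)] For $\fsl_n$: the complex reflections of $\C^n$.
\item[\rm(H)] For $\fsp_{2n}$: the elements of finite order of $Sp_{2n}$ with a fixed space of codimension two.
\item[\rm(O)] For $G_2$: the elements of order three whose centralizer is the stabilizer $SL_3$ of a unit vector of $\C^7$.
\item[\rm(C$'$)] For $\fsl_3$: the outer automorphisms of order four whose fixed subalgebra is a root $\fsl_2$.
\end{itemize}
Each has one mirror, except for the involutions of kind {\rm(R)} in $\so_5=\fsp_4$, which have two.
\end{Proposition}
\begin{proof}
A reflection gives a proper simple subalgebra whose minimal orbit has dimension $d-2$. For $F_4$ and $E_{6,7,8}$, the only candidate of small enough rank in \eqref{Dims} is $B_6\subset E_6$. It is excluded because both algebras have dimension $78$.

In the other cases, take $e\in F$ and a triple $(e,h,f)$ in $\g^\gamma$. We need the automorphisms that fix the triple and have a fixed space of codimension two in $\g_1$.

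For $\fsp_{2n}$, the centralizer of the triple is $Sp_{2n-2}$ acting on $\C^{2n-2}$, which gives (H).

For $\fsl_n$, its inner part is $GL_{n-2}$ acting on $\C^{n-2}\oplus(\C^{n-2})^*$, which gives (C). An outer element exchanges the two summands, so its fixed space has codimension at least $n-2$. This excludes $n\geqslant5$, and $n=4$ is treated below as $\so_6$. For $n=3$ such an element has eigenvalues $\pm i$ on $\g_1$, which gives (C$'$).

For $\so_n$ with $n\geqslant6$, an element coming from $O(n)$ acts on $\g_1=\C^2\otimes\C^{n-4}$ as $m\otimes o$, with $(m,o)\in SL_2\times O(n-4)$ defined up to sign. If $m=1$ we get (R). If $m\neq\pm1$, the codimension is at least $n-4$. Then $n=6$ and $o$ has the eigenvalues of $m$, so $\gamma$ is inner and of kind (C). An automorphism of $\so_8$ that comes from none of the three groups $O(8)$ permutes the factors of $\g_1=\C^2\otimes\C^2\otimes\C^2$ cyclically. Its trace on $\g_1$ then has modulus at most $2$, whereas that of a reflection is at least $4$.

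For $G_2$, the centralizer is $SL_2$ acting on $S^3\C^2$ with eigenvalues $\zeta^{\pm1},\zeta^{\pm3}$. Hence $\zeta$ is a primitive cube root of unity, which gives (O). The last assertion is read off from the simple ideals of $\g^\gamma$.
\end{proof}
The pairs $(\so_n,\so_{n-1})$ and $(G_2,\fsl_3)$ are known from the theory of shared orbits \cite{LS,BK}.

\subsection{The classification}
It is shown in Lemma \ref{Cocycle} that each mirror $(s,F)$ with $s\in\Gamma$ determines a constant $c(s,F)$ through
\begin{align}\label{Mult}
\big(e,a_s(X,Y)\big)=c(s,F)\,\big(e,[X^\perp,Y^\perp]\big),\qquad e\in F.
\end{align}
By \eqref{Gauge}, it does not depend on the lift. By equivariance,
\begin{align}\label{Inv}
c(\gamma s\gamma^{-1},\gamma F)\,u_{\gamma s\gamma^{-1}}=c(s,F)\,u_\gamma u_su_\gamma^{-1},\qquad\gamma\in\Gamma.
\end{align}
A function on the mirrors of $\Gamma$ that satisfies \eqref{Inv} is a \emph{multiplicity function}. It is \emph{classical} if its support consists only of mirrors of kind (C), only of kind (H), or only of kind (R) for one and the same representation. Otherwise it is \emph{exceptional}. By Proposition \ref{Refl}, there are four exceptional cases:
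\begin{enumerate}
\item $\g=G_2$ and $c\neq0$;
\item $\g=\so_8$ and the support contains reflections of two different eight-dimensional representations;
\item $\g=\fsl_4=\so_6$ and the support contains both kinds (R) and (C);
\item $\g=\fsl_3$ and the support contains the kind (C$'$).
\end{enumerate}
\begin{Theorem}\label{Main}
Let $\g$ be simple of rank at least two and let $\Gamma\subset\Aut\g$ be finite, with any $2$-cocycle.
\begin{itemize}
\item[\rm(a)] Every multiplicity function $c$ belongs to a Bannai--Ito algebra with cone $\Ob$. This algebra is unique, unless $\g=\fsl_n$ and $\Gamma\subset G$, when such algebras are classified by one more complex parameter.
\item[\rm(b)] Let $B$ be a Bannai--Ito algebra with any cone $\cC$. If $c=0$, then $B=(U(\g)/J)\#\Gamma$ for a $\Gamma$-stable ideal $J$. This is always so for $F_4$, $E_6$, $E_7$ and $E_8$.
\item[\rm(c)] If $c\neq0$ and $\cC\neq\Ob$, then $\g\cong\so_n$ and $B$ is a quotient of the Dunkl angular momentum algebra $D_c$.
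\end{itemize}
Consequently, an algebra with $c\neq0$ is either one of the algebras of Dunkl type of Section 4, or a quotient of $D_c$, or the unique algebra attached to an exceptional multiplicity function.
\end{Theorem}

\section{The commutation relations}
In this section, the linear terms of \eqref{Comm} are determined, and the equations that govern the other terms are written down.

\subsection{The Jacobi identity}
The part of degree two of the Jacobi identity for \eqref{Comm} reads
\begin{align}\label{Jac}
(X-\gamma X)\,a(Y,Z)+(Y-\gamma Y)\,a(Z,X)+(Z-\gamma Z)\,a(X,Y)=0\quad\text{on }\cC,\qquad a=a_\gamma.
\end{align}
\begin{Lemma}\label{Cocycle}
Let $\gamma\neq1$ and let $a:\Lambda^2\g\to\g$ satisfy \eqref{Jac}.
\begin{itemize}
\item[\rm(i)] If $e\in\cC^\gamma$ and $\dim[\g^\perp,e]=2$, the form $(e,a(X,Y))$ is a multiple of $(e,[X^\perp,Y^\perp])$. On a mirror the factor is constant.
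\item[\rm(ii)] If this constant is zero for every mirror of $\gamma$, then $a$ has the form \eqref{Gauge} for a unique $\varphi_\gamma\in\g^*$.
\item[\rm(iii)] A solution of \eqref{Jac} with values in $\C$ is zero.
\end{itemize}
\end{Lemma}
\begin{proof}
Regard the value of $a$ at $e$ as a bivector $a(e)\in\Lambda^2\g$. Then \eqref{Jac} says that $(e-\gamma^{-1}e)\wedge a(e)=0$. Since $\dim\g^\perp\geqslant4$, this gives (iii), and the uniqueness in (ii) follows in the same way. At a fixed point, differentiate along $N=[\g^\perp,e]$. One gets $N\wedge a(e)=0$, so $a(e)$ lies on the line $\Lambda^2N$. This line is spanned by $(e,[X^\perp,Y^\perp])$. On a mirror the ratio is a regular function on the connected projective variety $\mathbb{P}(F)$, which proves (i).

For (ii), restrict to $O$. Then $a$ is a $2$-cocycle in the Koszul complex over $A$ of the linear forms $X-\gamma X$. These generate an ideal $\mathfrak{a}$ of height at least two. As $A$ is Cohen--Macaulay, the second cohomology is $\operatorname{Ext}^2_A(A/\mathfrak{a},A)$, and its associated primes are the generic points of the mirrors. At such a point, $\mathfrak{a}$ is the maximal ideal of a regular local ring of dimension two, and the class of a cocycle is determined by its value. Hence $a$ is a coboundary. By homogeneity its primitive is constant. Both sides of the resulting equality are linear functions, so it holds on $\g$.
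\end{proof}
Thus $c$ determines all the $a_\gamma$ up to a change of lift; this change is equivariant because it is unique. The solution attached to a reflection $s$ can be written down.

For the kinds (R) and (O), let $M(v,w)$ be the linear function $e\mapsto\langle ev,w\rangle$, with $v,w$ in $\C^n$ or $\C^7$. Here $\g^s$ is the stabilizer of a unit vector $p$, and $X-sX=M(p,v_X)$ for a unique $v_X\perp p$. Put
\begin{align}\label{aR}
a(X,Y)=M(v_X,v_Y).
\end{align}
In both cases the elements of $O$ have rank two, and \eqref{Jac} on $O$ is the Pl\"ucker relation.

For the kinds (C) and (C$'$), write $e=x\otimes y$ with $\langle x,y\rangle=0$; for (H), write $e=x^2$. The mirror is given by the vanishing of two conjugate coordinates $\xi,\eta$. One has $X-sX=\xi P_X+\eta Q_X$, with linear forms $P_X,Q_X$ that depend linearly on $X$. For $\fsl_n$, they are linear in $y$ and in $x$ respectively. Put
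\begin{align}\label{aC}
a(X,Y)=P_XQ_Y-P_YQ_X.
\end{align}
Then \eqref{Jac} on $O$ expresses the vanishing of a determinant with dependent columns.

Neither \eqref{aR} nor \eqref{aC} vanishes on the mirror. For a suitable lift, the $a_s$ are therefore combinations of these expressions, and $a_\gamma=0$ if $\gamma\neq1$ is not a reflection.

\subsection{The other relations}
Let $I\subset\g\otimes\g$ be a $\Gamma$-stable space of tensors that vanish on $\cC$, containing all $X\wedge Y=X\otimes Y-Y\otimes X$. For $r=\sum X_i\otimes Y_i\in I$, one has in $B$
\begin{align}\label{Rel}
\sum\wh X_i\wh Y_i=\wh{\alpha(r)}+\beta(r),\qquad\alpha=\sum\alpha_\gamma u_\gamma:I\to\g\otimes R,\quad\beta=\sum\beta_\gamma u_\gamma:I\to R.
\end{align}
If $I$ defines $\C[\cC]$, then by \eqref{PBW} these relations present $B$ as a quotient of $T(\g)\#\Gamma$.

For $w\in(I\otimes\g)\cap(\g\otimes I)$, put $\partial\alpha(w)=(\alpha\otimes1-1\otimes\alpha)w$, computed in $T(\g)\#\Gamma$, and likewise for $\beta$. Evaluating $w$ in $B$ in two ways gives, as in \cite{BG},
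\begin{align}
&\partial\alpha(w)=0\ \text{ in }\C[\cC]\#\Gamma,\label{E1}\\
&\alpha(\partial\alpha(w))+\partial\beta(w)=0\ \text{ whenever }\partial\alpha(w)\in I\otimes R.\label{E2}
\end{align}
Three sorts of $w$ will be used. The alternating tensors give the Jacobi identity. The tensors $\sum(X_i\otimes Y_i\otimes Z-X_i\otimes Z\otimes Y_i+Z\otimes X_i\otimes Y_i)$ give the Leibniz rule. For these, the $\gamma$-component of an equation $\partial\varepsilon(w)=0$ is
\begin{align}\label{Leib}
\varepsilon_\gamma(r)(\gamma Z-Z)=\sum\big(X_i\,\varepsilon_\gamma(Y_i\wedge Z)+\varepsilon_\gamma(X_i\wedge Z)\,\gamma Y_i\big).
\end{align}
Finally, a linear syzygy $\sum Z_jr_j=0$ in $S^3\g$ gives a tensor $w$. If $\varepsilon_1$ vanishes on $\Lambda^2\g$, the corresponding equation is $\sum Z_j\varepsilon_1(r_j)=0$.

\section{The algebras of Dunkl type}
In this section, the classical multiplicity functions are realized. The constructions are essentially those of \cite{EG,FH,BFH}.

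To each of the three kinds we attach a symplectic space $U$ and a group $K\subset Sp(U)$:
\begin{align*}
\text{(R)}\ \ U=\C^n\oplus\C^n,\ K=SL_2;\qquad\text{(C)}\ \ U=\C^n\oplus(\C^n)^*,\ K=GL_1;\qquad\text{(H)}\ \ U=\C^{2n},\ K=\{\pm1\}.
\end{align*}
Let $c$ be supported on mirrors of the given kind. In case (R), assume that $\Gamma\subset O(n)/\{\pm1\}$, which follows from \eqref{Inv} when $c\neq0$. If $n=5$, assume also that $c$ agrees on the two mirrors of each reflection.

In cases (R) and (H), let $\widetilde\Gamma$ be the preimage of $\Gamma$ in $O(n)$ or $Sp_{2n}$. In case (C), let it consist of the maps $g$ and $g\sigma$ that induce elements of $\Gamma$, where $g\in GL_n$, $(\det g)^{2|\Gamma|}=1$ and $\sigma(x,y)=(y,-x)$. Pull the cocycle back to $\widetilde\Gamma$. Each mirror in the support of $c$ comes from an element $s\in\widetilde\Gamma$ whose fixed space in $U$ has codimension two. Write $c_s$ for the corresponding value of $c$.

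The symplectic reflection algebra $\mathsf{H}$ is the quotient of $T(U^*)\#\widetilde\Gamma$ by
\begin{align*}
[v,w]=\omega(v,w)+\sum_sc_s\,\omega_s(v,w)\,u_s,
\end{align*}
where $\omega_s$ is the part of $\omega$ normal to the fixed space of $s$. One has $\operatorname{gr}\mathsf{H}=\C[U]\#\widetilde\Gamma$; see \cite{EG}, and \cite{Wi} for the twisted case. In cases (R) and (C), these are the relations between coordinates and Dunkl operators.

Take the subalgebra generated by the $K$-invariant quadratic expressions and the $u_\gamma$. If $\widetilde\Gamma$ commutes with $K$, it is $\mathsf{H}^K$. Otherwise it is the same algebra for the subgroup of index two, extended by one element $u_{g\sigma}$. The elements $u_z$ with $z$ in the kernel of $\widetilde\Gamma\to\Gamma$ are central in it. Setting them equal to $1$ gives an algebra $D_c$ with
\begin{align*}
\operatorname{gr}D_c=\C[U]^K\#\Gamma.
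\end{align*}
In the commutator of two quadratic expressions, the leading coefficient of $u_1$ is their Poisson bracket. That of $u_s$, on the fixed space of $s$, is $c_s\omega_s(dX,dY)=c_s\{X^\perp,Y^\perp\}$. For an involution of $\fsp_4$, the contribution of $-s$ vanishes on that space. Hence \eqref{Mult} holds with the given $c$.

In case (H), $\C[U]^K=A$, so $D_c$ is a Bannai--Ito algebra with cone $\Ob$.

In case (C), the Euler element $E$, which is $\sum x_iy_i$ plus a combination of the $u_s$, satisfies $[E,x_i]=x_i$ and $[E,y_i]=-y_i$. If $\Gamma\subset G$, it is central in $D_c$, and $D_c/(E-z)$ has cone $\Ob$ for every $z\in\C$. If $\gamma$ is outer, then $E+u_\gamma Eu_\gamma^{-1}$ has degree zero and commutes with $U^*$, so it is a scalar. After a shift, $E$ anticommutes with $u_\gamma$, and $D_c/(E)$ has cone $\Ob$.

In case (R), $\C[U]^K=\C[\cC_2]$ and $D_c$ is the Dunkl angular momentum algebra. The elements $\sum x_i^2$, $\sum y_i^2$ and their commutator span a copy of $\fsl_2$ in $\mathsf{H}$ that generates the action of $K$. Their symbols form a regular sequence, so they generate $\operatorname{gr}(\mathsf{H}\,\fsl_2)$. The invariant part of this ideal vanishes on $O$ and contains the entries of $e^2$, where $e=x\wedge y$. With the Pl\"ucker relations, these span the quadrics vanishing on $O$. Hence the quotient of $D_c$ by the image of $(\mathsf{H}\,\fsl_2)^K$ has cone $\Ob$.

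\section{Existence and uniqueness on the minimal orbit}
In this section, Theorem \ref{Main}(a) is proved by computing Hochschild cohomology in negative degrees.

We use the following form of \cite[\S\S1.1--1.5]{BG}. A filtered algebra with associated graded algebra $S$ has a class in $HH^2(S)_{-1}$, where the subscript is the degree. If $HH^2(S)_j=0$ for $j\leqslant-2$, the class determines the algebra. If $HH^3(S)_j=0$ for $j\leqslant-2$, every class occurs. For $S=A\#\Gamma$, one has
\begin{align*}
HH^i(S)=\Big(\bigoplus_\gamma H^i(A,Au_\gamma)\Big)^\Gamma,
\end{align*}
and antisymmetrizing the class of $B$ on linear functions gives $\sum a_\gamma u_\gamma$.

\subsection{Reduction to differential forms}
The local cohomology of $A$ at the origin is concentrated in degree $d$. That of the complex $R\mathrm{Hom}_{A\otimes A}(A,Au_\gamma)$ therefore vanishes below degree $d$. Consequently, the restriction of $H^i(A,Au_\gamma)$ to the hypercohomology of this complex on $O$ is bijective for $i\leqslant d-2$ and injective for $i=d-1$.

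On the smooth variety $O$, the cohomology sheaves are given by the twisted Hochschild--Kostant--Rosenberg theorem \cite[\S6]{GK}. A component $F$ of $O^\gamma$ of codimension $2l$ contributes $\Lambda^qT_F\otimes\det N_F$ in cohomological degree $q+2l$. The identification is by antisymmetrization and restriction to $F$. The Poisson bivector, which has degree $-1$, trivializes $\det N_F$ and identifies $T_F$ with $\Omega^1_F$. The degree $j$ part of the hypercohomology in cohomological degree $i$ is thus approximated, through a spectral sequence, by
\begin{align}\label{SS}
H^p(F,\Omega^q_F)_{j+q+l},\qquad p+q+2l=i.
\end{align}
Here the subscript is the weight of a form under dilations. For $\gamma=1$, the hypercohomology is the direct sum of these groups \cite{Ye}.

\begin{Lemma}\label{Van}
Let $O$ be the minimal orbit, of dimension $d$, of any simple Lie algebra, $\fsl_2$ included.
\begin{itemize}
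\item[\rm(i)] $H^0(O,\Omega^q)_k=0$ if $2k<q$.
\item[\rm(ii)] $H^p(O,\Omega^q)_k=0$ if $k<0$ and $p+q\leqslant d-2$.
\item[\rm(iii)] If $d\geqslant4$, then $H^1(O,\Omega^2)_0=0$ and $H^1(O,\Omega^1)_0=H^2(P,\C)/\C c_1(\cL)$, where $\cL=\cO_P(1)$.
\end{itemize}
\end{Lemma}
\begin{proof}
On $P$, the sheaf of $q$-forms of weight $k$ on $O$ has the subsheaf $\Omega_P^q\otimes\cL^k$, with quotient $\Omega_P^{q-1}\otimes\cL^k$. Since $\dim P=d-1$, (ii) is the Kodaira--Nakano vanishing theorem. For $k=0$ the connecting map is the product with $c_1(\cL)$. As $H^{p,q}(P)=0$ for $p\neq q$, the hard Lefschetz theorem gives (iii).

In (i) we may take $q\geqslant1$. Suppose that $V$ is an irreducible $\g$-module of $q$-forms of weight $k$. Let $-m\leqslant0$ be the lowest eigenvalue of $h$ on $V$. Evaluation at $e$ is nonzero on $V$ and commutes with $\g_1\oplus\g_2$. This subalgebra generates $V$ from its lowest eigenspace, so the evaluation is nonzero on that eigenspace.

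The operator $h+2\deg$ is the Lie derivative along a vector field that vanishes at $e$. On $T_e^*O=\C\,df\oplus d\g_{-1}\oplus\C\,dh$ its eigenvalues are $0,1,2$. Hence $2k-m\geqslant q-1$. If $2k<q$, this forces $m=0$ and equality. Then $V$ is trivial, and its value at $e$ is a nonzero form $df\wedge\eta$ with $\eta\in\Lambda^{q-1}d\g_{-1}$. But $e$ maps this form to $dh\wedge\eta\neq0$, a contradiction.
\end{proof}

\subsection{The parameters}
Take $i=2$. For $\gamma\neq1$, only the groups $H^0(F,\cO)_{j+1}$ of the mirrors occur in \eqref{SS}. They vanish for $j\leqslant-2$, and for $j=-1$ they are the constants \eqref{Mult}.

For $\gamma=1$, Lemma \ref{Van}(i),(ii) show that all terms with $j\leqslant-2$ vanish. For $j=-1$, the bivector is prescribed by $a_1$, and it is realized by the cocycle $\frac12\{\cdot,\cdot\}$. The only other term is $\Lambda=H^2(P,\C)/\C c_1(\cL)$. This space is zero unless $\g=\fsl_n$, in which case it is a line on which outer automorphisms act by $-1$.

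An algebra with cone $\Ob$ is therefore determined by $c$ and an element $\lambda\in\Lambda^\Gamma$. For $\Gamma\subset PGL_n$, the algebras $D_c/(E-z)$ give every value of $\lambda$. Indeed, varying $z$ adds multiples of the class of the deformation of $\Ob$ into the rank one matrices of trace $z$. To first order, their traceless parts satisfy $e^2=\frac{n-2}{n}ze$. This perturbation is nonzero and $G$-invariant, so no translation removes it.

\subsection{The obstructions}
Take $i=3$ and $j\leqslant-2$. The groups \eqref{SS} are
\begin{align*}
&H^0(O,\Omega^3)_{\leqslant1},\quad H^1(O,\Omega^2)_{\leqslant0},\quad H^2(O,\Omega^1)_{\leqslant-1},\quad H^3(O,\cO)_{\leqslant-2}&&\text{for }\gamma=1,\\
&H^0(F,\Omega^1)_{\leqslant0},\quad H^1(F,\cO)_{\leqslant-1}&&\text{for a mirror }F.
\end{align*}
If $d\geqslant6$, they all vanish by Lemma \ref{Van}, applied to $O$ and to $F$. Every pair $(c,\lambda)$ then occurs.

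If $d=4$, then $\g$ is $\fsp_4$ or $\fsl_3$. Section 4 covers $\fsp_4$, and also $\fsl_3$ when $\Gamma\subset G$. The next lemma settles the remaining case and completes the proof of Theorem \ref{Main}(a).
\begin{Lemma}
If $\g=\fsl_3$ and $\Gamma\not\subset G$, then $HH^3(A\#\Gamma)_j=0$ for $j\leqslant-2$.
\end{Lemma}
\begin{proof}
Restriction to $O$ is injective on $H^3(A,Au_\gamma)$. The natural morphism $R\mathrm{Hom}_{A\otimes A}(A,Au_\gamma)\to A$ sends every restricted class to zero in $H^3(O,\cO)$, because this map factors through $H^3(\Ob,\cO)=0$.

Let $\gamma\neq1$. We may assume that $\gamma$ has a mirror $F$. By Lemma \ref{Van}(i), a class of degree $j$ restricts to an element of $H^1(F,\det N_F)$. On this group the morphism above is the Gysin map, induced by the inclusion of $\det N_F$ in the local cohomology sheaf $\mathcal{H}^2_F(\cO)$. It is Serre dual to the restrictions $H^0(P,\cL^m)\to H^0(\mathbb{P}(F),\cL^m)$. These are onto, since $\mathbb{P}(F)$ is a plane conic. So the Gysin map is injective and the class is zero.

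Let $\gamma=1$. The component in $H^3(O,\cO)$ vanishes, as was just seen. By Lemma \ref{Van} and its proof, only $H^1(P,\Omega^2\otimes\cL^k)$ and $H^2(P,\Omega^1\otimes\cL^k)$ with $k\leqslant-1$ remain. Here $P\subset\mathbb{P}^2\times\mathbb{P}^2$ is the flag variety, $\cL=\cO(1,1)$, $K_P=\cL^{-2}$, and
\begin{align*}
0\to\cL^{-1}\to\Omega^1_P\to\cO(-2,1)\oplus\cO(1,-2)\to0.
\end{align*}
The composition factors of $\Omega^2\otimes\cL^k$ are $\cL^{k-1}$, $\cO(k,k-3)$ and $\cO(k-3,k)$. By Bott's theorem, they have no $H^1$. Likewise, those of $\Omega^1\otimes\cL^k$ have no $H^2$ for $k\leqslant-2$. For $k=-1$, the group is the kernel of
\begin{align*}
H^2\big(\cO(-3,0)\oplus\cO(0,-3)\big)=\C^2\longrightarrow H^3(K_P)=\C.
\end{align*}
This map is onto, since its cokernel is dual to $H^0(T_P\otimes\cL^{-1})$, which vanishes because $P$ is not a projective space \cite{Wa}. An outer automorphism exchanges the two lines of $\C^2$ and acts trivially on $H^3(K_P)$. It acts by $-1$ on the kernel, so there are no $\Gamma$-invariants.
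\end{proof}

\section{Larger cones}
In this section, parts (b) and (c) of Theorem \ref{Main} are proved.

\subsection{Zero multiplicity}
Let $c=0$. By Lemma \ref{Cocycle}(ii), we can assume that $a_\gamma=0$ for $\gamma\neq1$. The Jacobi identity in degree one and Lemma \ref{Cocycle}(iii) then give $b_\gamma=0$ for $\gamma\neq1$. In degree zero, it says that $b_1$ is a Lie algebra cocycle. By Whitehead's lemma, $b_1$ is removed by a unique, hence equivariant, shift of the $\wh X$. The $\wh X$ thus generate a quotient $B'=U(\g)/J$, on which $\operatorname{ad}\g$ is locally finite.

Let $b\in B'$ have symbol $\sum f_\gamma u_\gamma$, and suppose that $f_\gamma\neq0$ for some $\gamma\neq1$. Choose $X\neq\gamma X$. Since $\C[\cC]$ is a domain, the terms $(X-\gamma X)^mf_\gamma u_\gamma$ are nonzero, and the degree of $(\operatorname{ad}\wh X)^mb$ is unbounded. This contradicts local finiteness. Hence $\operatorname{gr}B'=\C[\cC]$ and $B=B'\#\Gamma$, which proves (b).

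\subsection{The possible cones}
\begin{Proposition}\label{Cones}
If $c\neq0$ and $\cC\neq\Ob$, then $\g\cong\so_n$ and $\cC\subset\cC_2$. The function $c$ is supported on orthogonal reflections of $\C^n$, and for $n=5$ it agrees on the two mirrors of each.
\end{Proposition}
\begin{proof}
Let $c(s,F)\neq0$. Choose $X,Y$ with $a_s(X,Y)\neq0$ at some point of $F$. On the open subset of $\cC$ where $a_s(X,Y)\neq0$, the identity \eqref{Jac} shows that the fixed locus of $s$ is cut out by $X-sX$ and $Y-sY$ alone. Let $\cC'$ be a component of this locus. Then $\dim\cC'\geqslant\dim\cC-2$.

For $e\in\cC'$, the fixed locus in $Ge$ is also cut out by two equations near $e$. Its normal space $[\g^\perp,e]$ is nonzero and symplectic, so it has dimension two. It meets $\g^s\supset T_e\cC'$ trivially. Therefore $G\cC'$ is dense in $\cC$, and a general $e\in\cC'$ is not in $\Ob$. We now examine the condition $\dim[\g^\perp,e]=2$ for each kind.

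For (O), $e\in\fsl_3$ acts on $\C^3\oplus(\C^3)^*$. For (C$'$), $e\in\fsl_2$ acts on $\C^2\oplus\C^2\oplus\C$. In both cases $e$ has rank one, so $e\in O$.

For (H), write $e=(e_1,e_2)\in\fsp_2\oplus\fsp_{2n-2}$. If $e_1=0$, then $e_2$ has rank one and $e\in O$. If $e_1\neq0$, then $e$ has rank at least $2n-2$ on $\C^2\otimes\C^{2n-2}\subset\g^\perp$. Unless $s^2=1$, it also has rank two on $\fsp_2\cap\g^\perp$. So $n=2$ and $s$ is an involution, which is the kind (R) for $\so_5$.

For (C), write $e=\operatorname{diag}(z,e')$ with $z\in\C$. The condition is that $e'-z$ has rank one. The terms \eqref{Gauge} vanish at $e$, so $a_s(e)$ is a nonzero multiple of \eqref{aC}. On the matrix entries $e_{1i}$, $e_{j1}$ with $i,j\geqslant2$, the expression \eqref{aC} is a fixed nonzero multiple of $e'_{ji}$. The bracket of these entries is $\pm(e'-z)_{ji}$. By Lemma \ref{Cocycle}(i), $e'$ is a multiple of $e'-z$. The scalar matrix $z$, of size $n-1\geqslant2$, then has rank at most one. Hence $z=0$ and $e\in O$.

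Only (R) is left. Here $e\in\so_{n-1}$ acts on $\g^\perp=\C^{n-1}$ with rank two, so $\cC\subset\cC_2$. For $n=8$, an element of $\cC_2\setminus\Ob$ has rank at least four in the half-spin representations, so only one of the three representations can occur. For $n=5$, write $e=e_++e_-\in\fsl_2\oplus\fsl_2$, and let $c_\pm$ be the two values of $c$. Both $e_\pm$ are nonzero, as $e\notin\Ob$. By \eqref{Mult} and Lemma \ref{Cocycle}(i), $c_+e_++c_-e_-$ is a multiple of $e$. Hence $c_+=c_-$.
\end{proof}

\subsection{Comparison with the Dunkl angular momentum algebra}
In the situation of Proposition \ref{Cones}, the algebra $D_c$ is defined. The cone $\cC$ is $\cC_2$ or its nilpotent part, and the ideal of the latter in the factorial ring $\C[\cC_2]$ is generated by $(e,e)$. Let $I$ be spanned by $\Lambda^2\g$ and the Pl\"ucker relations. Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be the data \eqref{Rel} of $B$ and $D_c$. To prove (c), it suffices to make them equal.

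Put $\varepsilon=\alpha-\alpha'$. By \eqref{E1}, $\partial\varepsilon=0$ on $\cC$. By Lemma \ref{Cocycle}(ii), we can assume that $\varepsilon$ vanishes on $\Lambda^2\g$. Then \eqref{Leib} gives $\varepsilon_\gamma=0$ for $\gamma\neq1$.

Regard $e$ as a $2$-form on $\C^n$. The Pl\"ucker relations are the components of $e\wedge e$, so $\varepsilon_1$ is a linear map from $2$-forms to $4$-forms. The syzygies $\iota_ve\wedge\iota_v(e\wedge e)=0$, for $v\in\C^n$, give
\begin{align}\label{Syz}
\iota_ve\wedge\iota_v\varepsilon_1(e)=0,\qquad e\in\cC.
\end{align}
On $\cC_2$, the left side is therefore $(e,e)$ times a function of $v$. For general $v$ there is an $e\in\cC_2$ with $\iota_ve=0$ and $(e,e)\neq0$. So \eqref{Syz} holds on all of $\cC_2$.

For $e=\xi_1\wedge\xi_2$, write $\varepsilon_1(e)=e\wedge\eta+\xi_1\wedge\mu_1+\xi_2\wedge\mu_2+\nu$, where $\mu_1,\mu_2,\nu$ involve only the other members of a basis $\xi_1,\dots,\xi_n$. Let $v$ run over the vectors with $(\xi_1(v),\xi_2(v))=(1,0)$ or $(0,1)$. Then \eqref{Syz} gives $\mu_1=\mu_2=\nu=0$. Thus $\eta$ is a global section of $\Lambda^2Q$, where $Q$ is the quotient bundle on the Grassmannian of planes in $(\C^n)^*$. By the Borel--Weil theorem, $\eta$ is a constant $2$-form. It is unique, hence $\Gamma$-invariant. A shift of the $\wh X$ by constants changes $\alpha$ by exactly such a term $e\wedge\eta$, so we can assume that $\alpha=\alpha'$.

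Now $\partial\alpha(w)\in I\otimes R$ for all $w$. By \eqref{E2}, $\varepsilon=\beta-\beta'$ satisfies $\partial\varepsilon=0$. For $\gamma\neq1$, Lemma \ref{Cocycle}(iii) and \eqref{Leib} give $\varepsilon_\gamma=0$. For $\gamma=1$, the identity \eqref{Leib} says that the constant vector field $\varepsilon_1(\,\cdot\wedge Z)$ kills $e\wedge e$, so $\varepsilon_1$ vanishes on $\Lambda^2\g$. It is then a constant $4$-form satisfying \eqref{Syz} for all $e$, which forces $\varepsilon_1=0$ because $n\geqslant5$. Hence $B$ satisfies the defining relations of $D_c$, and Theorem \ref{Main} is proved.

\section{The exceptional algebras}
In this section, groups are exhibited for the four exceptional cases, and the algebra of the integral octonions is made explicit. The cocycle is trivial, and we write $\gamma$ for $u_\gamma$.

\subsection{The groups}
For $\fsl_3$, the centralizer of a root $\fsl_2$ in $\Aut\g$ is the normalizer of a torus in $SL(\g_1)=SL_2$. Its binary dihedral subgroups are generated by reflections of kind (C$'$).

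For $\so_6$, the group of signed permutations contains orthogonal reflections. It also contains complex structures on $\mathbb{R}^6$, which are reflections of kind (C).

For $G_2$, let $a\neq1$ be a real octonion with $a^3=1$. The map $x\mapsto axa^{-1}$ is an automorphism of the octonions, and it is a reflection of kind (O). Among the $240$ units of the integral octonions, $56$ have order three. The corresponding reflections generate the simple group $G_2(2)'=U_3(3)$ of order $6048$; see \cite{CS} for the automorphisms of this order. By Theorem \ref{Main} and \eqref{aR}, for every $k\in\C$ there is a unique Bannai--Ito algebra with
\begin{align*}
[\wh X,\wh Y]\equiv\wh{[X,Y]}+k\sum_s\wh{M(v_X^s,v_Y^s)}\,s\pmod{\C\Gamma},\qquad X-sX=M(p_s,v^s_X).
\end{align*}

For $\so_8$, realize the three representations $V_1,V_2,V_3$ on the octonions, with the invariant trilinear form $\operatorname{Re}(x_1x_2x_3)$. A unit octonion $a$ defines the reflection
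\begin{align*}
s_a^{(1)}(x_1,x_2,x_3)=(a\bar x_1a,\ \bar a\bar x_3,\ \bar x_2\bar a),
\end{align*}
and $s_a^{(2)}$, $s_a^{(3)}$ are obtained by cyclic permutation. Let $\mathcal{U}$ be a finite set of unit octonions that contains $-1$ and is closed under multiplication. The $s_a^{(i)}$ with $a\in\mathcal{U}$ permute one another by conjugation, so they generate a finite group. This is an instance of the correspondence between Moufang loops and groups with triality \cite{Do}, and the sets $\mathcal{U}$ are classified in \cite{BR}. Each of them gives a one-parameter family of exceptional algebras.

\subsection{The algebra of the integral octonions}
Let $\mathcal{U}$ be the set of the $240$ integral units, and let $\Gamma$ be the resulting group. The set $\mathcal{S}_i$ of the $120$ reflections $s_a^{(i)}$ generates a copy $\Gamma_i$ of $W(E_8)/\{\pm1\}$, which acts irreducibly on $\so_8$. Let $\mathcal{S}=\mathcal{S}_1\cup\mathcal{S}_2\cup\mathcal{S}_3$, and let $\Theta$ be the set of products of two reflections from different $\mathcal{S}_i$. Put $(X,Y)=-\frac12\operatorname{tr}_{V_1}XY$, and let $X_1,\dots,X_{28}$ be an orthonormal basis.
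\begin{Proposition}\label{Cayley}
The Bannai--Ito algebra $B_c$ with constant multiplicity $c$ on $\mathcal{S}$ and cone $\Ob$ has generators such that
\begin{align}
[\wh X,\wh Y]&=\wh{[X,Y]}+\frac c4\sum_{s\in\mathcal{S}}\wh{[X-sX,Y-sY]}\,s+\frac{c^2}{8}\sum_{\theta\in\Theta}(X,\theta Y)(\theta-\theta^{-1}),\label{Oct1}\\
\sum_{a=1}^{28}\wh X_a^2&=8+\sum_{i=1}^3(T_i^2+6T_i)+\frac{7c^2}{8}\sum_{\theta\in\Theta}\theta,\qquad T_i=\frac c2\sum_{s\in\mathcal{S}_i}s.\label{Oct2}
\end{align}
\end{Proposition}
\begin{proof}
Let $I$ be the space of all quadratic relations of $A$. Choose the lift for which $a_s=c[X^\perp,Y^\perp]$ for $s\in\mathcal{S}$ and $a_\gamma=0$ for the other $\gamma\neq1$. Then \eqref{Leib} fixes $\alpha_\gamma$ for $\gamma\neq1$. The term $\alpha_1$ is fixed by its class, because $\g$ has no invariant vector. Since $A$ is Koszul and $H^2(A,Au_\gamma)_{-2}=0$, the equation \eqref{E2} has only one solution $\beta$.

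The same applies to the algebra $B^{(i)}$ of the group $\Gamma_i$ and to the algebra $B^{(0)}$ with $c=0$. The term $\alpha(\partial\alpha)$ is quadratic in $\alpha$, and therefore
\begin{align*}
\beta=\beta^{(1)}+\beta^{(2)}+\beta^{(3)}-2\beta^{(0)}+\sum_{\theta\in\Theta}\beta_\theta\,\theta.
\end{align*}
By Section 4, $B^{(i)}$ is a quotient of a Dunkl angular momentum algebra. The commutation relations of \cite[\S3]{FH} have the chosen $a_s$ and no constant term. Moreover, by \cite[\S2]{FH},
\begin{align*}
\sum\wh X_a^2=x^2y^2-(x\cdot y)^2-(2T_i+6)\,x\cdot y.
\end{align*}
In the quotient, $x\cdot y$ is replaced by $-(T_i+4)$, and the sum becomes $(T_i+2)(T_i+4)$. It remains to find $\beta_\theta$.

The group $\mathrm{Spin}_8$ is transitive on pairs of unit vectors in $V_i\times V_j$ for $i\neq j$. So two reflections from different $\mathcal{S}_i$ generate a conjugate of the group $S_3$ of diagram automorphisms. Their product $\theta$ has fixed subalgebra $\g^\theta$ of type $G_2$, which fixes exactly one line in each $V_i$. Hence $\theta$ has exactly three factorizations $s's$, all in this $S_3$, and $|\Theta|=2\cdot120^2$. The form $b_\theta$ is $G_2$-invariant, and $\g=\g^\theta\oplus(\C^7\otimes\Pi)$, where $\Pi\subset\C^3$ is the plane of sum zero. It follows that
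\begin{align*}
b_\theta(X,Y)=\kappa\big((X,\theta Y)-(\theta X,Y)\big)\quad\text{for some }\kappa\in\C.
\end{align*}

We compute in the subalgebra $\so_3\otimes\C^3$ of the three outer nodes, whose factors are permuted by $S_3$. Let $x,y,z$ be a standard basis of $\so_3$, with $[x,z]=y$ and $[y,x]=z$. Then $(x\otimes t,x\otimes t')=\frac12t\cdot t'$. Take $s=(12)$, $s'=(23)$, $\theta=s's$ and
\begin{align*}
X=x\otimes(1,1,-2),\quad Y=x\otimes(1,-1,0),\quad Z=z\otimes t,\quad Z_s=(t_1-t_2)\,z\otimes(0,1,1),\qquad t\in\Pi.
\end{align*}
The sum of $Z_s$ and its two cyclic analogues is $\theta Z-Z$. One finds $a_s(X,\cdot)=0$ and
\begin{align*}
a_s(Y,Z)=\tfrac c2(t_1-t_2)\,y\otimes(1,1,0),\quad a_{s'}\big(a_s(Y,Z),X\big)=\tfrac38c^2Z_s,\quad a_{s'}\big(Y,a_s(Y,Z)\big)=\tfrac18c^2Z_s.
\end{align*}
The second expression is the contribution of the factorization $s's$ to the linear part of $[[\wh X,\wh Y],\wh Z]+\text{cyclic}$. This contribution depends on $X,Y$ only through $X\wedge Y$, which is $\theta$-invariant. The other two factorizations therefore give the cyclic analogues. The coefficient of $\theta$ in the Jacobi identity is then
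\begin{align*}
\big(\tfrac38c^2+b_\theta(X,Y)\big)(\theta Z-Z)=0.
\end{align*}
As $(X,\theta Y)-(\theta X,Y)=-3$, we get $\kappa=c^2/8$, which is \eqref{Oct1}.

Now let $r=\sum X_a\otimes X_a$. Invariance under $G^s$ gives $\alpha_s(r)=0$, and also $\alpha_1(r)=0$. The coefficient of $\theta$ in the Leibniz rule for $[\sum\wh X_a^2,\wh Z]$ is
\begin{align*}
\beta_\theta(r)(\theta Z-Z)=\sum_{s's=\theta}\sum_aa_{s'}\big(X_a,a_s(X_a,Z)\big)+\kappa(1+\theta)(\theta-\theta^{-1})Z.
\end{align*}
The inner sum may be taken over an orthonormal basis of $\g^\perp=\C^7\otimes(1,-1,0)$. The direction of $z$ contributes nothing. Each of the six others contributes $\frac18c^2Z_s$, since $G_2$ is transitive on orthonormal pairs. Finally, $(1+\theta)(\theta-\theta^{-1})=\theta-1$. Hence $\beta_\theta(r)=\frac68c^2+\frac18c^2$, which is \eqref{Oct2}.
\end{proof}
\begin{Corollary}
$B_c$ has a one-dimensional representation if and only if $c=\pm1/60$ or $c=\pm1/75$.
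\end{Corollary}
\begin{proof}
In such a representation the $\wh X$ vanish. The reflections are all conjugate, so they act by a common sign $\pm1$. Conversely, such a character of $\Gamma$ extends to $B_c$ exactly when it kills $\beta(I)$. Its composite with $\beta$ is a $\Gamma$-invariant linear form on $I$, and $I^\Gamma$ is spanned by $\sum X_a\otimes X_a$. The value of the right side of \eqref{Oct2} is $8\pm1080c+36000c^2=8(1\pm60c)(1\pm75c)$.
\end{proof}

\section{Conclusion}
We have classified the algebras that deform a simple Lie algebra of rank at least two as the Bannai--Ito algebra deforms $\so_3$. Real, complex and quaternionic reflections account for all of them except four families. These families exist for all values of their parameters, and two of them come from the octonions. The Lie algebras $F_4$, $E_6$, $E_7$ and $E_8$ admit no deformation of this kind.

The representation theory of the exceptional algebras has only been touched here. It would be interesting to find all their finite-dimensional modules, which would play the role of the Dunkl monogenics, and to realize these algebras by explicit operators.

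\end{document}
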